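\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{A short proof that planar graphs without cycles\\ of length $4$, $6$ or $8$ are DP-3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Dvo\v{r}\'{a}k and Postle, Jin, Kang and Zhu showed that excluding cycles of length $4$, $6$ and $8$ makes a planar graph DP-3-colorable. We give a short, self-contained proof of this theorem and of its precoloring version. The induction runs over a larger class of plane graphs, in which an edge may have weight $3$ on one side and $-1$ on the other. In this class a few reductions at triangles and three local discharging rules suffice.
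\end{abstract}

\textbf{Keywords}: DP-coloring; planar graphs; $S_3$-signed graphs; reducible configurations; discharging

\section{Introduction}

Steinberg's conjecture, that planar graphs without $4$- and $5$-cycles are 3-colorable, was refuted by Cohen-Addad, Hebdige, Kr\'{a}l', Li and Salgado \cite{CA}. Erd\H{o}s had proposed a relaxation (see \cite{St}): for which $k$ is it enough to exclude all cycle lengths from $4$ to $k$? Abbott and Zhou \cite{AZ} showed that $k=11$ is enough, and Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS} reached $k=7$. For list coloring, the following is known.

\begin{theorem}[Dvo\v{r}\'{a}k and Postle \cite{DP}]\label{thm-dp}
A planar graph with no cycle of length between $4$ and $8$ is 3-choosable.
\end{theorem}

To prove it, Dvo\v{r}\'{a}k and Postle introduced a generalization of list coloring, now called DP-coloring.

\begin{definition}
A \emph{$k$-cover} $(L,M)$ of a graph $G$ consists of pairwise disjoint sets $L(v)$ of size at least $k$, one for each vertex $v$, and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for each edge $uv$. An \emph{$(L,M)$-coloring} picks an element of every $L(v)$ so that no two picked elements are matched. The graph is \emph{DP-$k$-colorable} if every $k$-cover has such a coloring.
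\end{definition}

The argument in \cite{DP} needs the matchings to be consistent around triangles, and the authors asked whether this assumption can be dropped. Jin, Kang and Zhu showed that it can, even when $5$- and $7$-cycles are allowed.

\begin{theorem}[Jin, Kang and Zhu \cite{JKZ}]\label{thm-main}
If a planar graph contains no $4$-cycle, no $6$-cycle and no $8$-cycle, then it is DP-3-colorable.
\end{theorem}

Their proof excludes twenty-two configurations, several of which are infinite families, and then analyzes the charge of arbitrarily large clusters of triangles. We give a proof in which no configuration has more than three triangles and charge moves only from vertices to incident faces.

The idea is as follows. Suppose a triangle $[uvw]$ has two vertices $u,v$ of degree $3$, with third neighbors $u',v'$. One would like to replace the path $u'uvv'$ by a single edge, but this may create a forbidden cycle. We make the replacement anyway, and let the new edge count as $3$ in cycles that leave the triangle outside, and as $-1$ in cycles that enclose it. Cycles of the first kind lose nothing. Cycles of the second kind lose $4$, but they enclose $w$, so in a minimal counterexample they had length at least $13$. Since $3+(-1)=2$, Euler's formula applies as before.

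The framework is borrowed. Precoloring a face of length at most $12$, excluding separating cycles, straightening edges and identifying vertices all come from \cite{DP}, which builds on \cite{BGRS}. The language of signed graphs is that of \cite{JKZ}, and Lemma \ref{lem-block} below refines Lemma 3.6 there. The search for a class closed under local reductions was prompted by the potential method of Kostochka and Yancey \cite{KY}. The new ingredients are the two-sided weights and the reductions they permit. No result of these papers is used in the proof.

\section{$S_3$-signed graphs and admissible graphs}

Graphs are finite, and simple unless stated otherwise. Shrinking the sets $L(v)$ and enlarging the matchings only makes coloring harder. So we may identify each $L(v)$ with $\mathbb Z_3$ and take all matchings to be perfect. A cover then becomes an \emph{$S_3$-signed graph} $(G,\sigma)$: each edge $uv$ has a \emph{sign} $\sigma_{(u,v)}$, which is a permutation of $\mathbb Z_3$, and $\sigma_{(v,u)}=\sigma_{(u,v)}^{-1}$. A \emph{coloring} is a map $\phi\colon V(G)\to\mathbb Z_3$ with $\phi(v)\ne\sigma_{(u,v)}(\phi(u))$ for every edge $uv$. Thus a colored vertex forbids exactly one color at each neighbor.

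\emph{Switching} at a vertex means renaming its colors and adjusting the signs, and any precoloring, accordingly. An edge is \emph{straight} if its sign is the identity. The edges of any path can be made straight by switching.

Besides Theorem \ref{thm-main}, we recover the extension theorem behind it.

\begin{theorem}[\cite{JKZ}]\label{thm-ext}
Let $G$ be a connected $S_3$-signed plane graph without $4$-, $6$- and $8$-cycles, whose infinite face has a boundary walk of length at most $12$. Then each coloring of the subgraph induced by the boundary vertices extends to $G$.
\end{theorem}

We now enlarge the class of graphs. Some edges of a plane graph may be given a direction; these are \emph{arcs}, and the other edges are \emph{plain}. Directions have no effect on colorings. A step along an edge has \emph{weight}
\[
1 \text{ if the edge is plain},\qquad 3 \text{ if it follows an arc},\qquad -1 \text{ if it goes against an arc}.
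\]
In every case, \emph{the two weights of an edge add up to $2$}. For a walk $W$, let $|W|$ be its number of edges and $\ell(W)$ the total weight of its steps. A cycle $C$ is always traversed with its interior on the left, and this defines its weight $\ell(C)$.

\begin{definition}
A cycle $C$ is \emph{short} if $\ell(C)\le 8$. A plane graph is \emph{admissible} if every short cycle has only plain edges and an odd number of them.
\end{definition}

In an admissible graph, the short cycles are exactly the plain cycles with $3$, $5$ or $7$ edges. From now on, \emph{triangle} means a short cycle with three edges. Subgraphs of admissible graphs are admissible. A plane graph without arcs is admissible precisely when it has no $4$-, $6$- or $8$-cycle.

\begin{theorem}\label{thm-adm}
Let $G$ be an admissible $S_3$-signed plane graph, not necessarily connected, whose infinite face is bounded by a cycle $D$ with $\ell(D)\le 12$. Then each coloring of $G[V(D)]$ extends to $G$.
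\end{theorem}

Two elementary lemmas will be needed.

\begin{lemma}\label{lem-adj}
The following hold in an admissible graph.
\begin{enumerate}[(1)]
\item If a cycle $C$ shares an edge with a triangle $T\neq C$, then $\ell(C)\ge 9$.
\item Distinct short cycles with five edges are edge-disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $C$ is short. It has no plain chord, since such a chord would split it into two plain cycles, one of them with $4$ or $6$ edges. Let $T=[uvw]$, where $uv\in E(C)$. As $C\ne T$ and neither $uw$ nor $vw$ is a chord, $w$ is not on $C$. Replacing $uv$ by $uwv$ gives a plain even cycle with at most $8$ edges, a contradiction.

(2) Otherwise their symmetric difference is a nonempty edge-disjoint union of plain cycles, and its number of edges is even and at most $8$. By (1) none of these cycles is a triangle, so each has at least five edges. Hence there is only one, and it is short and even, a contradiction.
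\end{proof}

Let $T=[uvw]$ be a triangle of an admissible signed graph with $d(u)=d(v)=3$, and let $u',v'$ be the third neighbors of $u,v$. Then $u'\ne v'$, since otherwise the cycle $[u'uv]$, of weight at most $7$, would contradict Lemma \ref{lem-adj}(1). Given colors $a$ at $u'$ and $b$ at $v'$, call a color $c$ at $w$ \emph{blocked} if $a,b,c$ cannot be extended to $u$ and $v$. Call $T$ \emph{even} or \emph{odd} according to the parity of the product of its signs. In the next lemma $\tau$ is a permutation of $\mathbb Z_3$, so $b\ne\tau(a)$ is the constraint that an edge $u'v'$ with sign $\tau$ would impose.

\begin{lemma}\label{lem-block}
With this notation, the following hold.
\begin{enumerate}[(1)]
\item For each color $c$ there is $\tau$ such that $c$ is not blocked whenever $b\ne\tau(a)$.
\item If $T$ is even, there is $\tau$ such that no color is blocked whenever $b\ne\tau(a)$.
\item If $T$ is odd, any $a,b$ block at most one color. Moreover, there are a color $p$ and a permutation $\tau$ such that only $p$ can be blocked whenever $b\ne\tau(a)$.
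\end{enumerate}
\end{lemma}

\begin{proof}
The statements are invariant under switching, so assume that the path $u'uwvv'$ is straight. Then $\pi=\sigma_{(u,v)}$ has the parity of $T$. If $c=a$, we can color $v$ and then $u$. The case $c=b$ is symmetric. Otherwise $u$ must get $-a-c$ and $v$ must get $-b-c$. So $c$ is blocked if and only if
\[
c\notin\{a,b\}\quad\text{and}\quad \pi(-a-c)=-b-c .
\]
For fixed $c$, the equation expresses $b$ as a bijective function of $a$, which proves (1). If $\pi$ is even, then $\pi(s)=s+k$ for some $k$, and the equation reads $b=a-k$. This proves (2).

If $\pi$ is odd, we may assume that $\pi(s)=-s$, by applying the same switching at all five vertices. The equation then reads $c=a+b$, so at most one color is blocked. If it is blocked, then $c\notin\{a,b\}$ gives $a,b\ne0$. If also $b\ne a$, then $c=0$. Hence (3) holds with $p=0$ and $\tau=\mathrm{id}$.
\end{proof}

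\section{The proof of Theorem \ref{thm-adm}}

We first deduce the other two theorems, using no arcs. For Theorem \ref{thm-main}, draw the graph inside a new triangle $D$ disjoint from it, color $D$, and apply Theorem \ref{thm-adm}. For Theorem \ref{thm-ext}, note that the cycles contained in the boundary of the infinite face have at most $12$ edges and have disjoint interiors. Every vertex or edge off the boundary lies inside one of them, so it suffices to apply Theorem \ref{thm-adm} to each.

Now let $G$ be a counterexample to Theorem \ref{thm-adm} with $|V(G)|+|E(G)|$ minimum, and let $\phi_0$ be a coloring of $G[V(D)]$ that does not extend. Vertices of $D$ are \emph{external}, and the others are \emph{internal}. A \emph{$k$-vertex} is a vertex of degree $k$ in $G$.

\subsection{Reducible configurations}

\begin{lemma}\label{lem-basic}
\begin{enumerate}[(1)]
\item $G$ has an internal vertex, and $D$ has no chord.
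\item Every internal vertex has degree at least $3$.
\item If a cycle $C\ne D$ has a vertex in its interior, then $\ell(C)\ge13$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an internal vertex because $\phi_0$ does not extend. Deleting a chord of $D$ would leave a smaller counterexample. So would deleting an internal vertex of degree at most $2$, since it can be colored last.

Suppose that $C$ violates (3). By minimality, $\phi_0$ extends to the graph obtained by deleting the vertices inside $C$. This colors $G[V(C)]$. The part of $G$ drawn on or inside $C$ misses an edge of $D$, so by minimality the coloring extends to that part as well, a contradiction.
\end{proof}

A triangle is \emph{light} if it contains at least two internal 3-vertices. By Lemma \ref{lem-basic}(3), it bounds a face. We write it as $T=[uvw]$, where $u,v$ are internal 3-vertices and this face lies on the right of the step from $u$ to $v$. We call $w$ the \emph{apex} and the path $u'uvv'$ the \emph{base} of $T$; see Figure \ref{fig}. (If all three vertices are internal 3-vertices, any of them may serve as the apex. Lemma \ref{lem-apex} will exclude this case.)

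\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,every node/.style={font=\small}]
\draw (0,1)--(3,1) (1,1)--(1.5,0.1)--(2,1);
\foreach \p in {(0,1),(1,1),(2,1),(3,1),(1.5,0.1)} \fill \p circle (1.8pt);
\node[above] at (0,1) {$u'$}; \node[above] at (1,1) {$u$};
\node[above] at (2,1) {$v$}; \node[above] at (3,1) {$v'$};
\node[below] at (1.5,0.1) {$w$}; \node at (1.5,0.68) {$T$};
\draw (5.2,-0.3)--(6,0)--(6,1)--(5.2,1.3) (6,0)--(7,0.5)--(6,1);
\draw (7,0.5)--(8.4,0.5)--(7.7,1.3)--(7,0.5) (7.7,1.3)--(7.7,1.9);
\draw (10.2,-0.3)--(9.4,0)--(9.4,1)--(10.2,1.3) (9.4,0)--(8.4,0.5)--(9.4,1);
\foreach \p in {(5.2,-0.3),(6,0),(6,1),(5.2,1.3),(7,0.5),(8.4,0.5),(7.7,1.3),(7.7,1.9),(10.2,-0.3),(9.4,0),(9.4,1),(10.2,1.3)} \fill \p circle (1.8pt);
\node[below] at (7.05,0.45) {$w_1$}; \node[below] at (8.35,0.45) {$w_2$};
\node[right] at (7.7,1.4) {$z$};
\node at (6.33,0.5) {$T_1$}; \node at (9.08,0.5) {$T_2$};
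\end{tikzpicture}
\caption{A light triangle with its base, and the configuration of Lemma \ref{lem-three}.}\label{fig}
\end{figure}

A \emph{side} of a light triangle $T$ is a path $P$ that contains one edge of $T$, avoids the \emph{opposite} vertex of $T$, and is traversed with $T$ on its right. For example, $u'uvv'$, $wuu'$ and $v'vw$ are sides. We can \emph{shrink} a side $P$ in two situations.
\begin{itemize}
\item If $|P|=3$ and $\ell(P)\in\{-1,1,3\}$, replace $P$ by one edge drawn along $P$. Make it plain or an arc so that its weight in the direction of $P$ is $\ell(P)$.
\item If $|P|=2$ and $\ell(P)=0$, contract $P$ to one vertex.
\end{itemize}
In both situations the forward weight $\ell(P)$ is unchanged, and the backward weight $2|P|-\ell(P)$ drops by $4$. Shrinking may create loops or parallel edges, and we count the resulting cycles with one or two edges as cycles.

\begin{lemma}\label{lem-shrink}
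If a cycle $C$ contains a shrinkable side $P$ and avoids its opposite vertex, then shrinking $P$ turns $C$ into a cycle of weight at least $9$.
\end{lemma}

\begin{proof}
If $C$ traverses $P$ forwards, its weight is unchanged, and $\ell(C)\ge9$ by Lemma \ref{lem-adj}(1). Otherwise the triangle lies on the left of $C$, so the opposite vertex is inside $C$. Also $C\ne D$, since every edge of a light triangle has an internal end. Thus $\ell(C)\ge13$ by Lemma \ref{lem-basic}(3), and the new weight is $\ell(C)-4\ge 9$.
\end{proof}

\begin{lemma}\label{lem-red}
Let $X$ be a set of internal vertices. Take one or two internally disjoint shrinkable sides, with inner vertices in $X$ and ends outside $X$. Form $G'$ by adding these sides to $G-X$ and shrinking them, giving any new edges arbitrary signs. Call a cycle of $G'$ \emph{new} if its edges do not form a cycle of $G-X$.

If all new cycles have weight at least $9$, then $\phi_0$ extends to $G'$. This hypothesis holds whenever there is only one side and its opposite vertex is in $X$.
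\end{lemma}

\begin{proof}
A cycle with at most two edges has weight at most $6$, so the plane graph $G'$ is simple. It is admissible, since its short cycles are cycles of $G-X$ with the same weights. If two vertices of $D$ were merged, or if $D$ acquired a chord, the disk bounded by $D$ would be split into two parts bounded by new cycles. Their total weight would be at most $\ell(D)+2\le14$, which is less than $9+9$. So $D$ is still a chordless cycle bounding the infinite face, and $\phi_0$ extends to $G'$ by minimality. The last assertion follows from Lemma \ref{lem-shrink}.
\end{proof}

\begin{lemma}\label{lem-base}
The base of every light triangle is shrinkable.
\end{lemma}

\begin{proof}
The step from $u$ to $v$ has weight $1$. So it suffices to show that neither the step from $u'$ to $u$ nor the step from $v$ to $v'$ has weight $3$.

If the first has weight $3$, then the side $wuu'$ has weight $1-1=0$. Make it straight, and apply Lemma \ref{lem-red} to it with $X=\{u,v\}$. We obtain a coloring of $G-X$ that extends $\phi_0$ and gives $w$ and $u'$ the same color. Now color $v$ and then $u$, a contradiction. If the second step has weight $3$, use the side $v'vw$ in the same way, coloring $u$ before $v$.
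\end{proof}

\begin{lemma}\label{lem-apex}
If the apex $w$ of a light triangle $T$ is internal and $d(w)\le4$, then $T$ is odd and $d(w)=4$.
\end{lemma}

\begin{proof}
Let $X=V(T)$. If $T$ is even, apply Lemma \ref{lem-red} to its base, giving the new edge the sign from Lemma \ref{lem-block}(2). The resulting coloring of $G-X$ blocks no color at $w$, and the neighbors of $w$ outside $X$ forbid at most two. If $T$ is odd and $d(w)=3$, extend $\phi_0$ to $G-X$ by minimality. Then at most one color is blocked at $w$, and one is forbidden. In both cases we can color $w$ and then the rest of $T$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-two}
No internal 4-vertex is the apex of two light triangles.
\end{lemma}

\begin{proof}
Suppose $w$ is such a vertex, and let $X$ consist of the five vertices of the two triangles. Any further edge within $X$ would create a cycle of weight at most $5$ contradicting Lemma \ref{lem-adj}(1). So both bases have their ends outside $X$. Extend $\phi_0$ to $G-X$. Both triangles are odd by Lemma \ref{lem-apex}, so each blocks at most one color at $w$. A color blocked by neither extends to all of $X$, a contradiction.
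\end{proof}

\begin{lemma}\label{lem-three}
There is no triangle $[w_1zw_2]$ in which $z$ is an internal 3-vertex and each $w_i$ is an internal 4-vertex that is the apex of a light triangle $T_i$.
\end{lemma}

\begin{proof}
Suppose otherwise. Triangles are edge-disjoint, so a 3-vertex lies on at most one of them. Hence the three triangles cover a set $X$ of seven vertices, as in Figure \ref{fig}. Any further edge within $X$ would create a cycle of weight at most $6$ contradicting Lemma \ref{lem-adj}(1). So the bases $P_1,P_2$ of $T_1,T_2$ have their ends outside $X$. Form $G'$ as in Lemma \ref{lem-red} from $X$, $P_1$ and $P_2$.

We check that new cycles have weight at least $9$. For those using only one new edge, this is Lemma \ref{lem-shrink}. Any other new cycle $C'$ comes from a cycle $C$ of $G$ that contains $P_1$ and $P_2$ and avoids $w_1,z,w_2$. These three vertices lie on the same side of $C$. If they are outside, then $C$ traverses both bases forwards, and $\ell(C')=\ell(C)\ge9$.

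If they are inside, then $\ell(C')=\ell(C)-8$. The edge $w_1w_2$ and the four edges of $T_1\cup T_2$ at $w_1,w_2$ divide the interior of $C$ into four regions. These are bounded by $T_1$, $T_2$ and two cycles $C_1,C_2$ through $w_1w_2$. Each of the five dividing edges is traversed once in each direction, so
\[
\ell(C_1)+\ell(C_2)+3+3=\ell(C)+10 .
\]
Both $C_1$ and $C_2$ have weight at least $9$ by Lemma \ref{lem-adj}(1), and the one enclosing $z$ has weight at least $13$ by Lemma \ref{lem-basic}(3). Hence $\ell(C)\ge18$ and $\ell(C')\ge10$.

It remains to choose the two signs. By Lemma \ref{lem-apex}, $T_1$ is odd. Using Lemma \ref{lem-block}(3), choose the first sign so that only one fixed color $p$ can be blocked at $w_1$. Using Lemma \ref{lem-block}(1), choose the second so that $q=\sigma_{(w_1,w_2)}(p)$ is not blocked at $w_2$. Extend $\phi_0$ to $G'$ by Lemma \ref{lem-red}. Give $w_2$ the color $q$, then color $z$, and then $w_1$. The color of $w_1$ differs from $p$, which is forbidden by $w_2$. So the coloring extends to $T_1$ and $T_2$, a contradiction.
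\end{proof}

\subsection{Discharging}

We discharge in one block $B$ of $G$. If $G$ is 2-connected, let $B=G$. Otherwise, let $B$ be a block that does not contain $D$ and has at most one cut vertex of $G$. Let $r$ be that cut vertex, or any vertex of $B$ if there is none. The vertices of $B$ that are not cut vertices of $G$ are internal and have all their edges in $B$. By Lemma \ref{lem-basic}(2), $B$ is 2-connected in either case, so its faces are bounded by cycles.

Below, faces are those of $B$, and $f_0$ is the infinite one. The terms \emph{internal}, \emph{$k$-vertex} and \emph{light} still refer to $G$. For $k\in\{3,5,7\}$, a \emph{$k$-face} is a face other than $f_0$ bounded by a short cycle with $k$ edges. Let $\ell(f)$ be the weight of the boundary of a face $f$, traversed with $f$ on the left. For $f\ne f_0$ this is the weight of its boundary cycle. Assign the initial charges
\[
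ch(v)=7d_B(v)-18,\qquad ch(f)=2\ell(f)-18 .
\]
The two weights of each edge add up to $2$, so $\sum_f\ell(f)=2|E(B)|$. By Euler's formula, the total charge is
\begin{equation}\label{eq-total}
18\bigl(|E(B)|-|V(B)|-|F(B)|\bigr)=-36 .
\end{equation}
The rules are as follows.
\begin{enumerate}[R1.]
\item A vertex $v$ on a 3-face $T$ sends to $T$ the amount
\[
\begin{cases}
3 & \text{if $v$ is an internal 3-vertex},\\
6 & \text{if $T$ is light and $v$ is its apex},\\
4 & \text{if $v$ is an internal 4-vertex and the apex of a light triangle other than $T$},\\
5 & \text{otherwise}.
\end{cases}
\]
\item Each vertex sends $\frac85$ to each incident 5-face and $\frac47$ to each incident 7-face.
\item If $B\ne G$, a vertex of $f_0$ sends $2$ to $f_0$ when both of its boundary edges contribute $-1$ to $\ell(f_0)$.
\end{enumerate}
The cases of R1 are mutually exclusive by Lemmas \ref{lem-apex} and \ref{lem-two}. Write $ch^*$ for the final charge.

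\begin{claim}\label{cl-face}
Every face $f\ne f_0$ has $ch^*(f)\ge0$.
\end{claim}

\begin{proof}
If $\ell(f)\ge9$, then $ch(f)\ge 0$. A 5-face starts with $-8$ and receives $8$, and a 7-face starts with $-4$ and receives $4$. A 3-face starts with $-12$ and, by Lemma \ref{lem-apex}, has at most two internal 3-vertices. If it has two, it receives $3+3+6$. If it has one, it receives at least $3+4+5$, by Lemma \ref{lem-three}. If it has none, it receives at least $4+4+4$.
\end{proof}

\begin{claim}\label{cl-vertex}
Every internal vertex $v$ of $B$ with $d_B(v)=d_G(v)$ has $ch^*(v)\ge0$.
\end{claim}

\begin{proof}
Let $d=d_B(v)\ge3$. The vertex $v$ sends at most $6$ to a 3-face and at most $2$ to any other face. A face next to a 3-face in the cyclic order around $v$ receives nothing from $v$. Indeed, R1 and R2 do not apply to it by Lemma \ref{lem-adj}(1), and R3 does not apply because the common edge is plain.

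If $d\ge5$, pair each 3-face at $v$ with the next face around $v$. This shows that $v$ sends at most $3d\le7d-18$.

If $d=4$, then $ch(v)=10$. According as $v$ is on zero, one or two 3-faces, it sends at most $4\cdot2$, at most $6+2$, or at most $\max\{6+4,\,5+5\}$.

If $d=3$, then $ch(v)=3$. If $v$ is on a 3-face, it sends exactly $3$. If $v$ sends charge by R3, then all three faces at $v$ contain an arc, so it sends exactly $2$. Otherwise, at most one face at $v$ is a 5-face by Lemma \ref{lem-adj}(2), and $v$ sends at most $\frac85+2\cdot\frac47<3$.
\end{proof}

\begin{claim}\label{cl-block}
If $B\ne G$, then $ch^*(f_0)+ch^*(r)>-36$.
\end{claim}

\begin{proof}
At each vertex of $f_0$, add the contributions of its two boundary edges to $\ell(f_0)$. These sums total $2\ell(f_0)$. Each is nonnegative or equal to $-2$, and in the latter case R3 supplies $2$. Hence $ch^*(f_0)\ge-18$. Also $ch^*(r)\ge 7d_B(r)-18-6d_B(r)>-18$.
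\end{proof}

\begin{claim}\label{cl-outer}
If $B=G$, then $ch^*(f_0)+\sum_{v\in V(D)}ch^*(v)>-36$.
\end{claim}

\begin{proof}
A \emph{spoke} is an edge with exactly one external end. Let $j$ be the number of spokes and $\Lambda$ the total charge sent by external vertices. Since $D$ is chordless, its degrees add up to $2|D|+j$. Also $\ell(f_0)=2|D|-\ell(D)$. So the quantity in the claim equals
\[
7j-\Lambda-2\ell(D)-18\ \ge\ 7j-\Lambda-42,
\]
and it suffices to show that $7j-\Lambda>6$.

Every face $f\ne f_0$ that meets $D$ has an internal vertex, since $D$ is chordless and $G\ne D$. Hence it contains at least two spokes. Divide the charge that $f$ receives from external vertices equally among its spokes. The share of one spoke is at most
\begin{itemize}
\item $3$ for a 3-face with one external vertex, and $5$ for a 3-face with two;
\item $\frac12\cdot4\cdot\frac85=\frac{16}5$ for a 5-face, and $\frac12\cdot 6\cdot\frac47=\frac{12}7$ for a 7-face.
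\end{itemize}
Other faces receive nothing. By Lemma \ref{lem-adj}, a spoke on a 3-face has no share from its other side, and no spoke lies on two 5-faces. Since $\frac{16}5+\frac{12}7<5$, the two shares of a spoke total at most $5$. Equality requires a 3-face with two external vertices, and the spokes on such faces come in disjoint pairs. Thus $\Lambda\le5j$, with strict inequality when $j$ is odd. This gives $7j-\Lambda>6$ for $j\ge3$.

Finally, let $j\le2$. By Lemma \ref{lem-basic} there are at least two internal vertices. As $G$ is 2-connected, Menger's theorem gives two vertex-disjoint spokes, so $j=2$. Besides $f_0$, only the two faces along a spoke meet $D$. Each contains both spokes, and hence two internal and two external vertices. So neither is a 3-face, and at most one is a 5-face. Therefore $\Lambda\le3\cdot\frac85+5\cdot\frac47<8$, and $7j-\Lambda>6$.
\end{proof}

If $B\neq G$, Claim \ref{cl-vertex} covers every vertex of $B$ other than $r$. If $B=G$, it covers every vertex outside $D$. In both cases, Claims \ref{cl-face}--\ref{cl-outer} show that the total final charge exceeds $-36$. This contradicts \eqref{eq-total} and proves Theorem \ref{thm-adm}, and with it Theorems \ref{thm-main} and \ref{thm-ext}. \qed

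\end{document}
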